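# Constant or Linear Depth: Classifying Normal Matrix Product States Prepared by One Round of Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** One round of measurements followed by on-site feedback prepares some matrix product states exactly in constant depth. Existing classifications of these states restrict the protocol, for instance by limiting the ancillas or the direction of classical communication. We remove these restrictions for all normal matrix product states and find a dichotomy. If the transfer matrix has no eigenvalue other than 0 and 1 on the operators that are neutral under the state's uniform and modulated symmetries, then constant depth and one-way communication suffice. Otherwise every such protocol with boundedly many ancillas per site needs depth linear in the system size, which is achievable without measurement. The lower bound allows arbitrary classical processing and assumes no translation invariance of the protocol. As a consequence, a state with $\kappa$ distinct Schmidt values needs linear depth unless its transfer matrix has at least $\kappa-1$ zero eigenvalues, and this count is optimal.

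## I. Introduction

A matrix product state (MPS) on $N$ sites can be created exactly by a nearest-neighbor circuit of depth $O(N)$ [2]. If its correlation length is nonzero, light cones prevent any exact unitary speedup, although logarithmic depth suffices for approximation [3]. Measurement changes this. The AKLT state, for example, is produced exactly by a constant-depth circuit, one layer of measurements and single-site corrections [4]. This raises the question: *for which states does a single round of measurement save any depth?*

Sahay and Verresen [1] classified the "right-gluable" states, obtained by measuring the bonds between decoupled clusters. They proved that no such state has both a non-flat entanglement spectrum and an invertible transfer matrix. Their analysis assumes that:

- each correction depends only on outcomes to its left;
- the measured qudits are no larger than the Schmidt rank of the target;
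- the protocol is translation invariant.

They asked what happens when information flows both ways.

Related constructions and constraints appear in Refs. [5–7]. In particular, Smith et al. [5] showed that a finite on-site symmetry acting irreducibly on the virtual space is sufficient. The closest later work is by Li, Mitra and Lu [8]. They allow incomplete sets of pushable defects and several rounds, and their scheme is complete for open chains with left-conditioned feedback. They also find no gain from letting defects be pushed in either direction. To our knowledge, these works give neither a converse for arbitrary feedback nor a growing depth lower bound for the states they exclude.

Here we obtain both, in the following setting.

> **Ingredients (Informal).** We allow:
> 1. any nearest-neighbor circuit with ancillas, or any product of entangled clusters;
> 2. one round of local measurements;
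> 3. on-site unitaries that depend arbitrarily on the entire measurement record.
>
> Everything may vary with position and system size. The output must be the target state for every record.

Our targets are the normal (short-range entangled) MPS. We do not treat GHZ-like states, which Ref. [1] includes under its assumptions. The constructive half of our theorem applies the mechanism of Refs. [5,8]. The main contribution is the matching converse and its optimal scaling.

Section II gives examples and an informal summary. Section III states the classification, and Secs. IV and V prove its two halves. Section VI derives the no-go theorem. The appendices prove the main technical lemma.

## II. Motivating Examples and Prelude of Results

We write $T(Z)=\sum_iA^iZA^{i\dagger}$ for the transfer matrix of a tensor $A$, and $\mathrm{Ad}_g(Z)=gZg^{-1}$.

### A. Example 1: An Arbitrary Entanglement Spectrum

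Given positive probabilities $p_1,\dots,p_\chi$, take the matrices

$$A^0=\sum_a\sqrt{p_a}\,|a\rangle\langle a|,\qquad A^{ab}=\sqrt{p_b}\,|a\rangle\langle b|\quad(a\ne b).\tag{1}$$

For $\chi=2$ this is a spin-1 chain. The entanglement spectrum is $(p_a)$, and

$$T(|b\rangle\langle b|)=p_b\mathbb 1,\qquad T(|a\rangle\langle b|)=\sqrt{p_ap_b}\,|a\rangle\langle b|\quad(a\neq b).\tag{2}$$

Conjugation by any diagonal unitary commutes with $T$, and every exponentially decaying mode is charged under this symmetry. We will see that this gives constant depth. Yet for distinct $p_a$ the state is not right-gluable.

### B. Example 2: A Twisted Pauli Chain

Let $A^\alpha=t_\alpha\sigma^\alpha u$, where $\sigma^0,\dots,\sigma^3$ are the Pauli matrices and $u\in SU(2)$. Choose the $t_\alpha$ so that $T$ fixes $\mathbb 1$ and acts on Bloch vectors by

$$W=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)\,O,\qquad \tfrac13\ge\lambda_1>\lambda_2>\lambda_3>0,\tag{3}$$

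where $O$ is the rotation defined by $u$. The entanglement spectrum is flat for every $u$. At $u=\mathbb 1$ the state is gluable [1]. We will see that an arbitrarily small generic twist raises the required depth to order $N$.

### C. Informal Prelude of Results

I. **Theorem** (*Classification*). Constant depth is possible exactly when all exponential tails are carried by symmetry-charged operators. Left-conditioned feedback then suffices.

II. **Theorem** (*No Intermediate Depth*). Every other normal MPS needs linear depth. If it is glued from clusters, the measured qudits need exponentially large dimension.

III. **Theorem** (*Trade-off*). In a state preparable in sublinear depth, each additional distinct Schmidt value costs one zero eigenvalue of $T$.

## III. General Setup and Formalism

### A. States and Protocols

Let $A^1,\dots,A^d$ belong to $M_\chi$, the algebra of $\chi\times\chi$ matrices. We take $A$ normal and right-canonical. That is, there is a density matrix $\rho>0$ with

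$$T(\mathbb 1)=\mathbb 1,\qquad T^*(\rho)=\rho,\qquad T^n(Z)\to T^\infty(Z):=\mathrm{tr}(\rho Z)\,\mathbb 1.\tag{4}$$

Normality implies that for some $\ell\geq1$ and every $n\ge\ell$, the products $A^{\mathbf i}=A^{i_1}\cdots A^{i_n}$ span $M_\chi$ [9,10]. As in Ref. [1], the target has a boundary qudit at each end:

$$|\Psi_N\rangle=\sum_{a,\mathbf i,b}\big(\rho^{1/2}A^{i_1}\cdots A^{i_N}\big)_{ab}\,|a,i_1,\dots,i_N,b\rangle.\tag{5}$$

The sites are $0,\dots,N+1$, and bond $k$ joins sites $k$ and $k+1$. The entanglement spectrum at each bond is the spectrum of $\rho$.

> **Definition** (One-Round Protocols). Each site holds its physical qudit and possibly ancillas, of total dimension at most $q$.
>
> A *circuit protocol* applies a nearest-neighbor circuit of depth $t$ to a pure product state, then performs a finite-outcome measurement at each site.
>
> A *gluing protocol* divides the chain into consecutive clusters of at most $N/4$ sites. Each cluster has an additional leg of dimension at most $D$ toward each neighbor, and starts in an arbitrary pure state. Each pair of facing legs is measured with an arbitrary finite POVM.
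>
> Both end with single-site unitaries that may depend on all outcomes. The protocol *prepares* $\Psi_N$ if, for every record that occurs, the sites end in $\Psi_N$ times a product state of the ancillas.

Feedback on cells of a fixed larger size is covered by treating each cell as one site. With this convention, the protocols of Ref. [1] are gluing protocols with $D=\chi$.

### B. Symmetry Strings and Neutral Operators

> **Definition** (Neutral Algebra). A *symmetry string* is a sequence of unitaries $(g_k)_{k\in\mathbb Z}$ in $M_\chi$ such that
> $$\mathrm{Ad}_{g_{k-1}}T=T\,\mathrm{Ad}_{g_k}\quad\text{for all }k.\tag{6}$$
> Let $G$ be the set of unitaries that occur in symmetry strings. The *neutral algebra* $\mathcal N$ is the commutant of $G$.

By the unitary freedom of Kraus operators, Eq. (6) is equivalent to

$$g_{k-1}A^i=\sum_j(u_k)_{ij}A^jg_k\tag{7}$$

for some physical unitaries $u_k$. This is the push-through relation for a possibly modulated on-site symmetry [1,11].

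The strings form a compact, shift-invariant group, and each coordinate maps this group onto $G$. Hence $G$ is a compact group. Its Haar average $E=\int_G\mathrm{Ad}_g\,dg$ projects onto $\mathcal N$.

> **Lemma 1.** We have $ET=TE$ and $\rho\in\mathcal N$.

*Proof.* Averaging Eq. (6) over the group of strings gives $ET=TE$. Iterating Eq. (6) gives $\mathrm{Ad}_{g_{-n}}T^n(Z)=T^n(g_0Zg_0^\dagger)$. As $n\to\infty$ this becomes $\mathrm{tr}(\rho Z)=\mathrm{tr}(\rho g_0Zg_0^\dagger)$ for all $Z$, so $g_0$ commutes with $\rho$. ∎

Thus $T$ preserves $\mathcal N$. We say that $A$ has a **neutral tail** if $T|_{\mathcal N}$ has an eigenvalue other than 0 and 1. The eigenvalue 1 is simple, with eigenvector $\mathbb 1\in\mathcal N$. This gives two cases:

- With a neutral tail, $T^n|_{\mathcal N}$ has rank at least two for every $n$.
- Without one, $T-T^\infty$ is nilpotent on $\mathcal N$, so

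$$ET^n=T^nE=T^\infty\qquad(n\ge\chi^2).\tag{8}$$

### C. Classification

> **Theorem 1** (Constant or Linear Depth). Let $A$ be a normal tensor.
>
> 1. Suppose $A$ has no neutral tail. Then, for all large $N$, $\Psi_N$ is prepared by a circuit protocol and by a gluing protocol, with $t$, $q$, $D$ and the cluster size bounded independently of $N$. The feedback can be left-conditioned.
> 2. Suppose $A$ has a neutral tail. Then for every $q$ there is $c>0$ such that, for all large $N$, every circuit protocol preparing $\Psi_N$ has $t\ge cN$, and every gluing protocol preparing $\Psi_N$ has $D\ge e^{cN}$.

The depth bound is optimal up to the constant, since sequential preparation has depth $O(N)$ with $q=d\chi$ [2].

## IV. No Neutral Tail: A Constant-Depth Protocol

The idea is to measure a symmetry defect instead of a complete basis of errors. In the language of Ref. [8], Eq. (8) says that the auxiliary state associated with the defects $G$ has a rank-one transfer matrix.

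*Proof of Theorem 1(1).* By Carathéodory's theorem, $E=\sum_g\nu_g\mathrm{Ad}_g$ for a finitely supported probability distribution $\nu$ on $G$.

Divide sites $1,\dots,N$ into blocks of lengths between $\chi^2$ and $2\chi^2$. Place the pair $\sum_{ab}(\rho^{1/2})_{ab}|a,b\rangle$ on each bond between blocks and on the two end bonds. The outer halves of the end pairs are the boundary qudits.

A block of length $n$ now holds two virtual qudits. Apply to them the operators

$$K_g=\sqrt{\nu_g}\sum_{\mathbf i,a,b}\big(gA^{\mathbf i}\rho^{-1/2}\big)_{ab}\,|\mathbf i\rangle\langle a,b|.\tag{9}$$

These define a measurement, because Eq. (8) gives

$$\sum_g\langle a',b'|K_g^\dagger K_g|a,b\rangle=\langle a|ET^n\big(\rho^{-1/2}|b\rangle\langle b'|\rho^{-1/2}\big)|a'\rangle=\delta_{aa'}\delta_{bb'}.$$

For outcomes $g^{(1)},g^{(2)},\dots$, the amplitudes are proportional to the entries of $\rho^{1/2}g^{(1)}A^{\mathbf i_1}g^{(2)}A^{\mathbf i_2}\cdots$.

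Now sweep from left to right using Eq. (7). The accumulated defect always lies in $G$, so it can always be pushed one site further. Undo each physical unitary this produces, and undo the final defect on the right boundary qudit. The result is $\Psi_N$, and each correction uses only outcomes from its own block and the blocks to its left.

For the circuit protocol, dilate Eq. (9) to a unitary on the block and measure the register holding $g$. This takes bounded depth and boundedly many ancillas.

For the gluing protocol, let a cluster consist of a block's physical qudits, one maximally entangled partner for each of them, and the pair on the block's right bond. Its left leg contains the partners and the left half of that pair. Its right leg is the other half, which in the last cluster is the boundary qudit instead. The left end pair is a cluster by itself.

On each pair of facing legs, apply Eq. (9) and Bell-measure each output qudit with the corresponding partner. Together these steps are one POVM. It teleports the outputs to the physical qudits up to on-site Pauli operators, which the feedback also removes. ∎

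## V. Neutral Tails: A Linear Lower Bound

We cannot assume that wrong outcomes act as pushable defects, or that corrections are symmetries. We use only that a measurement whose outcome is forgotten creates no correlations between other systems.

### A. Reduction to a Single Cut

Before feedback, the state for any record is $\Psi_N$ acted on by a product of single-site isometries into $\mathbb C^q$. Since this state is pure, we may refine the measurements so that each outcome has one Kraus operator, of rank one in the case of legs.

> **Lemma 2.** Consider a gluing protocol, or a circuit protocol with $2t\le N$, that prepares $\Psi_N$. There are a partition of the chain into consecutive intervals $L,B,R$, a finite set $\Theta$, probabilities $p_\theta>0$, and states $\Psi_\theta=\bigotimes_xU_x(\theta)\Psi_N$ with $U_x(\theta)$ isometries, such that
> $$\sum_{\theta\in\Theta}p_\theta\,\mathrm{tr}_B|\Psi_\theta\rangle\langle\Psi_\theta|=\tau_L\otimes\tau_R.\tag{10}$$
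> For a circuit, $|L|,|R|\ge N/2-t$ and both factors have rank at most $q^{2t}$. For gluing, $|L|,|R|\ge N/4$ and both have rank at most $D$.

*Proof.* For a circuit, let $B$ be $2t$ central sites. The backward light cones of $L$ and $R$ are disjoint, so their joint state before measurement is a product. At most $t$ gates cross any bond, and each multiplies the Schmidt rank by at most $q^2$. So both factors have rank at most $q^{2t}$.

Condition on one possible record on $L\cup R$. This preserves the product form and does not increase the ranks. Let $\theta$ range over the records on $B$ that remain possible. Averaging over them leaves the state of $L\cup R$ unchanged, which is Eq. (10).

For gluing, cut at the cluster boundary nearest the center and take $B$ empty. Condition on a possible record at all other boundaries. The two halves are then in independent pure states, each with one unmeasured leg of dimension at most $D$. Let $\theta$ be the outcome on these two legs. ∎

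### B. Filtering Out Neutral Operators

Cutting the tensor network at bond $k$ gives $|\Psi_\theta\rangle=\sum_a|\lambda_a^\theta\rangle|\phi_a^\theta\rangle$. Define the environments of operators to the left and right of the bond by

$$\mathcal L_\theta(O')_{ba}=\langle\lambda^\theta_b|O'|\lambda^\theta_a\rangle,\qquad \mathcal R_\theta(O)_{ab}=\langle\phi^\theta_b|O|\phi^\theta_a\rangle.$$

In particular, $\mathcal L_\theta(\mathbb 1)=\rho$ and $\mathcal R_\theta(\mathbb 1)=\mathbb 1$. Isometries do not change the transfer matrix. So if $O'$ lies left of bond $k'$ and $O$ lies right of bond $k\ge k'$, then

$$\langle\Psi_\theta|O'\otimes O|\Psi_\theta\rangle=\mathrm{tr}\big[\mathcal L_\theta(O')\,T^{k-k'}(\mathcal R_\theta(O))\big].\tag{11}$$

The main technical step produces any desired neutral environment without knowledge of $\theta$.

> **Lemma 3** (Neutral Filter). There are an integer $w$ and $\epsilon>0$, depending only on $A$ and $q$, with the following property. Suppose that in Eq. (10)
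> $$\mathrm{rank}\,\tau_R<(1+\epsilon)^{\lfloor(|R|-1)/w\rfloor}.$$
> Then there are a bond $k$ inside $R$, a nonzero function $f:\Theta\to[0,\infty)$, and operators $O_Y$ to the right of $k$, linear in $Y$, such that
> $$\mathcal R_\theta(O_Y)=f(\theta)\,Y\qquad\text{for all }\theta\in\Theta,\ Y\in\mathcal N.\tag{12}$$

The proof is in Appendices A–C.

The same statement holds for $L$ and $\mathcal L_\theta$. To see this, reflect and complex conjugate Eq. (5). The result has the same form, with the normal tensor $\tilde A^i=\rho^{-1/2}A^{i\dagger}\rho^{1/2}$, and

$$\mathcal L_\theta(O')=\rho^{1/2}\,\tilde{\mathcal R}_\theta(O'^{\mathsf T})\,\rho^{1/2}.$$

The adjoint of Eq. (6), together with Lemma 1, shows that reversed strings of $A$ are strings of $\tilde A$. The converse holds by symmetry, so both tensors have the same $\mathcal N$. Finally, $\rho^{1/2}\mathcal N\rho^{1/2}=\mathcal N$. Below we use the larger $w$ and the smaller $\epsilon$ of the two sides.

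### C. Decoupling Requires Exponential Rank

> **Theorem 2** (Cost of a Single Cut). If $A$ has a neutral tail and Eq. (10) holds, then
> $$\max(\mathrm{rank}\,\tau_L,\mathrm{rank}\,\tau_R)\ge(1+\epsilon)^{\lfloor(\min(|L|,|R|)-1)/w\rfloor}.$$

*Proof.* Suppose not. Lemma 3 gives filters $(k,f,O_Y)$ on the right and $(k',f',O'_{Y'})$ on the left. Equations (10)–(12) give, for all $Y,Y'\in\mathcal N$,

$$\Big(\sum_\theta p_\theta f'(\theta)f(\theta)\Big)\,\mathrm{tr}\big[Y'\,T^{k-k'}(Y)\big]=\mathrm{tr}(\tau_LO'_{Y'})\;\mathrm{tr}(\tau_RO_Y).\tag{13}$$

At $Y'=\rho$ and $Y=\mathbb 1$, the right side is $(\sum_\theta p_\theta f')(\sum_\theta p_\theta f)>0$. Hence the prefactor on the left is nonzero, and the bilinear form $\mathrm{tr}[Y'T^{k-k'}(Y)]$ has rank one on $\mathcal N$.

The trace pairing is nondegenerate on $\mathcal N$, because $\mathcal N$ is closed under adjoints. Thus $T^{k-k'}|_{\mathcal N}$ has rank one, which a neutral tail forbids. ∎

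*Proof of Theorem 1(2).* Combine Lemma 2 with Theorem 2. A circuit protocol has either $2t>N$ or

$$2t\ln q\ge\big\lfloor(N/2-t-1)/w\big\rfloor\ln(1+\epsilon).$$

A gluing protocol has $\ln D\ge\lfloor(N/4-1)/w\rfloor\ln(1+\epsilon)$. ∎

## VI. Correlation versus Entanglement

### A. No-Go Theorem

> **Theorem 3** (No-Go Theorem). Let $A$ be normal, with $\kappa$ distinct Schmidt values.
>
> 1. If the eigenvalue 0 of $T$ has algebraic multiplicity less than $\kappa-1$, the lower bounds of Theorem 1(2) apply. This remains true for feedback on cells of any fixed size.
> 2. If $T$ is invertible, constant depth is possible if and only if $G$ acts irreducibly on $\mathbb C^\chi$.

*Proof.* By Lemma 1, $\mathcal N$ contains the $\kappa$ spectral projectors of $\rho$. Without a neutral tail, $T|_{\mathcal N}$ has $\dim\mathcal N-1\ge\kappa-1$ zero eigenvalues. Blocking sites changes neither $\kappa$ nor the algebraic multiplicity of 0. This proves (1).

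If $T$ is invertible, having no neutral tail is equivalent to $\dim\mathcal N=1$. By Schur's lemma, this is equivalent to irreducibility. ∎

For normal states, Theorem 9 of Ref. [1] is the case of (1) with invertible $T$ and $\kappa\geq2$, restricted to right-gluable protocols.

These conditions hold for almost every normal tensor when $d,\chi\ge2$. Indeed, right-canonical tensors form a connected real-analytic manifold on which neither $\det T$ nor $T^*(\mathbb 1)-\mathbb 1$ vanishes identically. A flat spectrum would force the latter to vanish. So the generic normal MPS has one-round depth $\Theta(N)$.

### B. Illustration of Results with the Examples

**Example 1.** Here $G$ contains all diagonal unitaries, so $\mathcal N$ consists of diagonal matrices. On these, $T=T^\infty$ by Eq. (2), so constant depth suffices. Moreover, $T$ has exactly $\chi-1$ zero eigenvalues. Taking distinct $p_a$ shows that the count in Theorem 3(1) is optimal for every $\kappa$.

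For distinct $p_a$ and $\chi\ge2$, this state is not right-gluable at any cluster size $n$. By Theorems 1–3 of Ref. [1], that would require a basis of $M_\chi$ made of unitaries $g$ satisfying $\mathrm{Ad}_gT^n=T^n\mathrm{Ad}_h$ with $h$ unitary.

Such an $\mathrm{Ad}_h$ preserves $\ker T^n$, the space of diagonal $Y$ with $\mathrm{tr}(\rho Y)=0$. It also fixes $\mathbb 1$, so it preserves the diagonal algebra and the functional $\mathrm{tr}(\rho\,\cdot)$ on it. Since the $p_a$ are distinct, $h$ is diagonal. Equation (2) then forces $g$ to be diagonal, and such $g$ cannot form a basis.

**Example 2.** A symmetry string gives rotations with $O_{k-1}W=WO_k$. Each $O_k$ therefore commutes with both $WW^{\mathsf T}$ and $W^{\mathsf T}W$, which have simple spectra. A nontrivial $O_k$ would be a $\pi$ rotation about a common eigenvector, that is, about a coordinate axis parallel to a row of $O$.

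If no entry of $O$ is $\pm1$, there is no such axis. Then $\mathcal N=M_2$ and the depth is $\Theta(N)$. A flat entanglement spectrum is thus not sufficient.

## VII. Conclusions and Outlook

For a normal MPS, the spectrum of the transfer matrix on the neutral algebra decides whether one round of measurement and on-site feedback gives constant depth or no asymptotic gain. Once the ancillas may have any fixed size, two-way communication and inhomogeneous protocols add no states to the constant-depth class.

Several cases remain open. Our proof uses normality and exactness. It also does not cover entangling gates after the measurements, further rounds, or discarded ancillas that remain entangled along the chain. It would be interesting to know which of these extensions admit depths strictly between constant and linear.

## Appendix A: Rigidity of Complexified Strings

The proof of Lemma 3 has three parts. This appendix shows that complexifying Eq. (6) does not shrink the neutral algebra. Appendix B deduces that neutral operators can be recovered rationally from tensors given in an unknown gauge. Appendix C shows that a small rank lets a physical operator implement this recovery.

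We use standard facts about complex algebraic groups [13]. They have finitely many components, and descending chains of closed subgroups stabilize. The image of a homomorphism is closed, and its Lie algebra is the image of the Lie algebra.

Let $\mathbb H$ be the algebraic group of maps $Z\mapsto gZg'$ with $g,g'$ invertible. A *chain of radius $s$* is a sequence $\Gamma_{-s},\dots,\Gamma_s\in\mathbb H$ with $\Gamma_{k-1}T=T\Gamma_k$ for $-s<k\le s$.

> **Lemma A.1.** There is $s\ge1$, depending only on $A$, such that every chain of radius $s$ has $\Gamma_0=c\,\mathrm{Ad}_g$, where $c\neq0$ and $g$ commutes with $\mathcal N$.

*Proof.* Chains of radius $n$ form an algebraic group. Their middle entries form closed subgroups $H_n\subseteq\mathbb H$ that decrease with $n$. Choose $s$ such that $H_n=H$ for all $n\ge s$.

An element of $H=H_{s+1}$ has a predecessor and a successor in $H_s=H$. So it extends to a bi-infinite chain with all entries in $H$.

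We will twice use the following consequence of Eq. (4):

$$\text{if }Z_0=T^n(Z_n)\text{ for all large }n\text{, with }Z_n\text{ bounded, then }Z_0\propto\mathbb 1.\tag{A1}$$

*Step 1: the identity component of $H$ preserves $\mathbb C\mathbb 1$.* Let $K_0\in\mathrm{Lie}\,H$. For each $n\ge s$, it is the middle entry of a sequence $K_k(Z)=x_kZ+Zx'_k$, $|k|\le n$, with $K_{k-1}T=TK_k$.

Since $T$ preserves Hermiticity, the maps $Z\mapsto K_k(Z^\dagger)^\dagger$ obey the same relation. Taking real and imaginary parts, it suffices to treat $x'_k=x_k^\dagger$.

For real $\xi$, the matrices $Z_k=e^{\xi K_k}(\mathbb 1)$ are then positive, and $Z_0=T^n(Z_n)$. We have $\mathrm{tr}(\rho Z_n)=\mathrm{tr}(\rho Z_0)$ and $\rho>0$, so $Z_n$ is bounded uniformly in $n$. By (A1), $e^{\xi K_0}(\mathbb 1)\propto\mathbb 1$. Hence $K_0(\mathbb 1)\propto\mathbb 1$.

*Step 2: all of $H$ preserves $\mathbb C\mathbb 1$.* By Step 1, the orbit $H\cdot\mathbb 1$ lies in finitely many lines, each spanned by an invertible matrix. So $\|Z\|\le C|\det Z|^{1/\chi}$ on this orbit, for some constant $C$.

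Take a bi-infinite chain in $H$, and put $Z_n=\Gamma_n(\mathbb 1)$ and $Z_n'=\Gamma_n^{-1}(\mathbb 1)$. Then $\det Z_n\det Z'_n=1$, which gives $\|Z_n\|\|Z'_n\|\le C^2$.

For $n\geq0$ we also have $Z_0=T^n(Z_n)$ and $Z'_0=T^n(Z'_n)$. A unital completely positive map contracts the operator norm, so $\|Z'_n\|\ge\|Z'_0\|>0$. Thus $Z_n$ is bounded, and (A1) gives $\Gamma_0(\mathbb 1)\propto\mathbb 1$.

*Step 3: polar decomposition.* We now have $\Gamma_k=c_k\mathrm{Ad}_{g_k}$ with $g_k$ invertible. Applying the chain relation to $\mathbb 1$ shows that $c_k$ is constant. So $(g_k)$ satisfies Eq. (6).

The invertible solutions of Eq. (6) form a group. Taking Hermitian conjugates shows that this group contains $((g_k^\dagger)^{-1})$. It therefore contains all integer powers of $y_k=g_k^\dagger g_k$.

Each entry of $\mathrm{Ad}_{y_{k-1}^\zeta}T-T\mathrm{Ad}_{y_k^\zeta}$ is a finite linear combination of functions $\beta^\zeta$ with distinct $\beta>0$. It vanishes at all integers $\zeta$, so by the Vandermonde determinant it vanishes for all complex $\zeta$.

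Consequently the unitaries $g_0y_0^{-1/2}$ and $y_0^{i\xi}$, for all real $\xi$, belong to $G$. They commute with $\mathcal N$, and hence so do $y_0$ and $g_0$. ∎

## Appendix B: Rational Recovery of Neutral Operators

Let $\Omega$ be the set of tuples $\omega=(g_k,g'_k;e_j,e'_j)$. Here $g_k,g'_k$ are invertible matrices for $|k|\le s$, and $(e_j)$ and $(e'_j)$ are two bases of $M_\chi$. This is a Zariski-open subset of an affine space, so it is irreducible.

Put $\Gamma_k(Z)=g_kZg'_k$, and $\Pi_Y(Z)=\mathrm{tr}(\rho Z)Y$ for $Y\in\mathcal N$. The *coordinates* of a linear map $S$ on $M_\chi$ are the unique numbers $S_{jl}$ with $S(Z)=\sum_{jl}S_{jl}e_jZe'_l$.

Define two regular maps on $\Omega$:

- $\pi(\omega)$ lists the multiplication structure constants of both bases, and the coordinates of $\Gamma_{k-1}^{-1}T\Gamma_k$ for $-s<k\le s$.
- $F^Y(\omega)$ lists the coordinates of $\Gamma_0^{-1}\Pi_Y\Gamma_0$.

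> **Lemma B.1.** There are polynomials $Q$ and $P^Y_{jl}$, the latter linear in $Y$, such that $Q\circ\pi\not\equiv0$ and
> $$Q(\pi(\omega))\,F^Y_{jl}(\omega)=P^Y_{jl}(\pi(\omega))\quad\text{on }\Omega.\tag{B1}$$
> They depend only on $A$.

*Proof.* We first show that $F^Y$ is constant on the fibers of $\pi$. Suppose $\pi(\hat\omega)=\pi(\omega)$.

Equal structure constants mean that $e_j\mapsto\hat e_j$ and $e'_j\mapsto\hat e'_j$ are algebra automorphisms of $M_\chi$. All such automorphisms are inner, so $\hat e_j=xe_jx^{-1}$ and $\hat e'_j=x'^{-1}e'_jx'$. Put $\Sigma(Z)=xZx'$. Then $\Sigma S\Sigma^{-1}$ has the same coordinates in the hatted bases as $S$ has in the unhatted ones.

Equality of the remaining entries of $\pi$ now reads

$$\hat\Gamma_{k-1}^{-1}T\hat\Gamma_k=\Sigma\,\Gamma_{k-1}^{-1}T\Gamma_k\,\Sigma^{-1}.$$

Thus $\Delta_k=\hat\Gamma_k\Sigma\Gamma_k^{-1}$ is a chain of radius $s$. Since $\rho,Y\in\mathcal N$, Lemma A.1 shows that $\Delta_0$ commutes with $\Pi_Y$. Hence

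$$\hat\Gamma_0^{-1}\Pi_Y\hat\Gamma_0=\Sigma\,\Gamma_0^{-1}\Pi_Y\Gamma_0\,\Sigma^{-1},$$

which says $F^Y(\hat\omega)=F^Y(\omega)$.

In characteristic zero, a regular function on an irreducible variety that is constant on the fibers of a morphism is a rational function of that morphism [13, AG.18.2]. Apply this to each $F^Y_{jl}$, with $Y$ in a basis of $\mathcal N$, and take a common denominator. ∎

## Appendix C: Proof of the Neutral Filter Lemma

We adapt the Følner argument that subexponential growth yields almost invariant subspaces; see Ref. [12] for modules over algebras. All products and inverses of functions on $\Theta$ are pointwise.

### 1. A Window of Slow Growth

The rotated tensor at site $k$ is $M_k^i(\theta)=\sum_jU_k(\theta)_{ij}A^j$. Let $\mathcal M_{k,k'}$ be the span of the matrix-valued functions $M_{k+1}^{i_{k+1}}\cdots M_{k'}^{i_{k'}}$. If $k'-k\ge\ell$, then at each fixed $\theta$ the values of these functions fill $M_\chi$.

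For a vector $\eta$ on the sites right of bond $k$, define $v_\eta:\Theta\to\mathbb C^\chi$ by $v_\eta(\theta)_a=\langle\eta|\phi_a^\theta\rangle$. These functions form a nonzero vector space $\mathcal V_k$. By construction,

$$\mathcal M_{k,k'}\mathcal V_{k'}\subseteq\mathcal V_k,\qquad \mathcal R_\theta(|\eta'\rangle\langle\eta|)=v_\eta(\theta)\,v_{\eta'}(\theta)^\dagger.\tag{C1}$$

The dimension of $\mathcal V_k$ equals that of $\mathrm{span}\{\phi_a^\theta\}_{a,\theta}$. At the left edge of $R$ this is $\mathrm{rank}\,\tau_R$, because $\rho>0$ and $p_\theta>0$.

Put $h=s+\ell$ and $w=2h$. We fix $\epsilon$ in Eq. (C4) below. Starting from the left edge of $R$, lay down $\lfloor(|R|-1)/w\rfloor$ consecutive windows of $w$ sites. By the hypothesis of Lemma 3, the dimension cannot grow by more than a factor $1+\epsilon$ across every window.

Choose a window where it does not, and relabel its bonds $-h,\dots,h$. With $\mathcal V=\mathcal V_h$, we have

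$$\delta:=\dim\mathcal V_{-h}-\dim\mathcal V\le\epsilon\dim\mathcal V.\tag{C2}$$

### 2. Almost Invariance

Let $X$ be a function on $\Theta$ whose values are $m\times n$ arrays of $\chi\times\chi$ blocks. Define $\mathrm{def}(X)$ to be the codimension in $\mathcal V^n$ of

$$\{v\in\mathcal V^n:Xv\in\mathcal V^m\}.$$

A scalar function is identified with that multiple of $\mathbb 1$. We use four properties.

(a) $\mathrm{def}(XX')\le\mathrm{def}(X)+\mathrm{def}(X')$. To see this, impose the two conditions one after the other.

(b) $\mathrm{def}(X)$ is at least the def of any one block, and at most the sum over all blocks.

(c) If $X$ is everywhere invertible, then $\mathrm{def}(X^{-1})=\mathrm{def}(X)$. Indeed, $X$ is a bijection between the two defining subspaces.

(d) Call $m_0^{-1}m$ a *ratio* if $m_0,m\in\mathcal M_{-h,h}$ and $m_0$ is everywhere invertible. Every ratio has def at most $\delta$. Indeed, $m_0\mathcal V$ has codimension $\delta$ in $\mathcal V_{-h}$, and the defining subspace is the kernel of the map $\mathcal V\to\mathcal V_{-h}/m_0\mathcal V$ given by $v\mapsto mv$.

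> **Lemma C.1.** Let $e_1,\dots,e_{\chi^2}$ be ratios that form a basis of $M_\chi$ at every $\theta$. Suppose $\mathrm{def}(a)\le2\delta$, and write $a=\sum_iz_ie_i$ with scalar functions $z_i$. Then $\mathrm{def}(z_i)\le5\chi^4\delta$.

*Proof.* Consider the block matrix $X_{ji}=e_ie_j$. We claim it is invertible at every $\theta$.

Suppose $\sum_ie_ie_jy_i=0$ for all $j$, with $y_i\in\mathbb C^\chi$. Then $\sum_ie_iZy_i=0$ for all $Z\in M_\chi$. Taking $Z=|\alpha\rangle\langle\beta|$ with arbitrary $\alpha$ gives $\sum_i\langle\beta|y_i\rangle e_i=0$ for every $\beta$. Hence all $y_i$ vanish.

Next, $\sum_iX_{ji}z_i=ae_j$. So the column $(z_i\mathbb 1)_i$ equals $X^{-1}$ times the column $(ae_j)_j$. By (a)–(d), its def is at most $2\chi^4\delta+3\chi^2\delta$. ∎

### 3. Choice of Frames

For $|k|\le s$, choose $g_k\in\mathcal M_{k,h}$ and $b_k\in\mathcal M_{-h,k}$. Also choose $m_0,\dots,m_{\chi^2}\in\mathcal M_{-h,h}$, and set

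$$e_j=m_0^{-1}m_j,\qquad\omega(\theta)=\big(g_k(\theta),g_k(\theta)^\dagger;\,e_j(\theta),e_j(\theta)^\dagger\big).$$

We can make these choices so that, at every $\theta$:

- $g_k$, $b_k$ and $m_0$ are invertible;
- the $e_j$ form a basis;
- $Q(\pi(\omega(\theta)))\ne0$.

To see this, fix $\theta$. Every interval involved has length at least $\ell$, so the chosen functions can take arbitrary independent values there. A nonzero polynomial in complex variables $(x,y)$ cannot vanish identically on $y=\bar x$. The bad choices for this $\theta$ therefore lie in the zero set of a nonzero real polynomial. Since $\Theta$ is finite, almost every choice works for all $\theta$.

For $-s<k\le s$, the functions

$$a_k^i=g_{k-1}^{-1}M_k^ig_k=(b_{k-1}g_{k-1})^{-1}(b_{k-1}M_k^ig_k)$$

are ratios. Let $z_1,\dots,z_J$ be all the coefficients of the $a_k^i$ and of the products $e_je_l$ in the basis $(e_j)$. Here $J=2sq\chi^2+\chi^6$. By Lemma C.1, each of them has def at most $5\chi^4\delta$.

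At $\omega(\theta)$ we have

$$\Gamma_{k-1}^{-1}T\Gamma_k(Z)=\sum_ia_k^iZa_k^{i\dagger}.$$

The structure constants of $(e_j^\dagger)$ are complex conjugates of structure constants of $(e_j)$. So every entry of $\pi(\omega(\theta))$ is a fixed polynomial of degree at most one in $z$ and at most one in $\bar z$.

Multiplying Eq. (B1) by $\overline{Q(\pi)}$ now gives

$$|Q(\pi)|^2F^Y_{jl}=\sum_{\mu,\mu'}C^Y_{j\mu,l\mu'}\;\mu\,\overline{\mu'}.\tag{C3}$$

Here $\mu,\mu'$ run over monomials in $z$ of degree at most $r=\deg Q+\max\deg P^Y_{jl}$. The coefficients $C^Y$ are linear in $Y$ and independent of $\theta$.

### 4. The Filter

There are at most $\chi^2(J+1)^r$ functions $\mu e_j$. By (a), each has def at most $(5r\chi^4+1)\delta$. Choose $\epsilon>0$ such that

$$\epsilon\,\chi^2(J+1)^r(5r\chi^4+1)<1.\tag{C4}$$

This choice depends only on $A$ and $q$. By Eq. (C2), the codimensions sum to less than $\dim\mathcal V$. Hence there is a nonzero $v\in\mathcal V$ with $\mu e_jv\in\mathcal V$ for all $\mu$ and $j$. By Eq. (C1), each $g_0\mu e_jv$ lies in $\mathcal V_0$.

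The definition of $F^Y$, applied to $Z=vv^\dagger$, reads

$$\mathrm{tr}(\rho\,g_0vv^\dagger g_0^\dagger)\,Y=\sum_{jl}F^Y_{jl}\,(g_0e_jv)(g_0e_lv)^\dagger.$$

Multiply by $|Q(\pi)|^2$ and use Eq. (C3). With $f=|Q(\pi)|^2\,\|\rho^{1/2}g_0v\|^2$, we obtain at every $\theta$

$$f\,Y=\sum_{j,l,\mu,\mu'}C^Y_{j\mu,l\mu'}\,(g_0\mu e_jv)(g_0\mu'e_lv)^\dagger.$$

By Eq. (C1), the right side equals $\mathcal R_\theta(O_Y)$ for an operator $O_Y$ to the right of the window's middle bond. This operator is independent of $\theta$ and linear in $Y$. The function $f$ is nonnegative, and it is positive wherever $v\ne0$. This proves Lemma 3. ∎

## References

[1] R. Sahay and R. Verresen, *Classifying one-dimensional quantum states prepared by a single round of measurements*, PRX Quantum **6**, 010329 (2025); arXiv:2404.16753.

[2] C. Schön, E. Solano, F. Verstraete, J. I. Cirac and M. M. Wolf, Phys. Rev. Lett. **95**, 110503 (2005).

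[3] D. Malz, G. Styliaris, Z.-Y. Wei and J. I. Cirac, Phys. Rev. Lett. **132**, 040404 (2024).

[4] K. C. Smith, E. Crane, N. Wiebe and S. M. Girvin, PRX Quantum **4**, 020315 (2023).

[5] K. C. Smith, A. Khan, B. K. Clark, S. M. Girvin and T.-C. Wei, PRX Quantum **5**, 030344 (2024).

[6] D. T. Stephen and O. Hart, *Preparing matrix product states via fusion: constraints and extensions*, arXiv:2404.16360.

[7] Y. Zhang, S. Gopalakrishnan and G. Styliaris, PRX Quantum **5**, 040304 (2024).

[8] Y. Li, A. Mitra and T.-C. Lu, *State preparation via measurement and feedback: pushing relations, state structures, and non-invertible symmetries*, arXiv:2608.08821.

[9] J. I. Cirac, D. Pérez-García, N. Schuch and F. Verstraete, Rev. Mod. Phys. **93**, 045003 (2021).

[10] M. Sanz, D. Pérez-García, M. M. Wolf and J. I. Cirac, IEEE Trans. Inf. Theory **56**, 4668 (2010).

[11] A. Anakru, L. Li, S. Srinivasan and Z. Bi, *Matrix product states for modulated symmetries: SPT, LSM, and beyond*, arXiv:2603.19189.

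[12] L. Bartholdi, *On amenability of group algebras, II: graded algebras*, arXiv:math/0611709.

[13] A. Borel, *Linear Algebraic Groups*, 2nd ed. (Springer, 1991).
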